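\documentclass{article}
\usepackage{amsmath,amssymb,amsfonts,latexsym}
\title{Hyperbolic Convex Hulls and Euclidean Voronoi Cells}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\def\qed{\hfill $\Box$ \bigskip}
\def\RR{\mathbb{R}}
\def\HH{\mathbb{H}}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Conv}{Conv}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Benjamini and Eldan that the volume of a hyperbolic polytope is at most a universal constant times its number of vertices. In the upper half-space model, the part of the polytope above each Euclidean Voronoi cell of the projected vertices is bounded by one elementary integral. This gives volume at most $4N$ for $N$ vertices in every dimension $n\geq 2$.
\end{abstract}

\section{Introduction}
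This note gives an elementary proof that the volume of the convex hull of $N$ points in $\HH^n$ grows at most linearly in $N$. Hyperbolic simplices have bounded volume, so for $n=2,3$ it is enough to triangulate the hull with $O(N)$ simplices. For $n\geq4$ the number of facets can already be superlinear, and another idea is needed. Bowditch \cite{B} obtained a polynomial bound, valid in pinched negative curvature. The linear bound in all dimensions is due to Benjamini and Eldan \cite{BE}, whose proof is the only earlier one we know of.

Let $\kappa_d=\pi^{d/2}/\Gamma(1+d/2)$ be the volume of the Euclidean unit ball in $\RR^d$. We prove their theorem in the following form.

\begin{theorem}\label{linear}
Let $n\geq2$. The convex hull of any $N$ points in $\HH^n$ has volume at most $C_nN$, where
$$
C_n=\frac{2\kappa_{n-1}}{n-1}.
$$
\end{theorem}

\begin{remark}
We have $C_2=4$ and $C_3=\pi$, and $\kappa_d<6$ for all $d$. Hence $C_n\leq4$ in every dimension, and $C_n\to0$. The constant in the published version of \cite{BE} is $2(2\sqrt\pi)^n/\Gamma(n/2)$, which is at least $2^nC_n$.
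\end{remark}

For completeness we also derive the second theorem of \cite{BE}. Write $A_\epsilon$ for the set of points whose hyperbolic distance from $A$ is less than $\epsilon$.

\begin{theorem}\label{nbhd}
For $n\geq2$ and $\epsilon>0$ there is a constant $C(n,\epsilon)$ such that every $A\subset\HH^n$ satisfies
$$
\Vol(\Conv(A_\epsilon))\leq C(n,\epsilon)\Vol(A_\epsilon).
$$
\end{theorem}

The theorems are proved in Sections 2 and 3 respectively. Benjamini and Eldan work in the Klein model. They reduce to an ideal simplicial polytope, compare it facet by facet with a union of cone-like sets attached to the vertices, and then estimate the volumes of these sets. We keep two of their ideas: charging the volume to the vertices, and slicing each share by the half-planes around a geodesic through its vertex. The simplification lies in the choice of the shares. We project the vertices to the boundary of the upper half-space and give each vertex the part of the hull above its Voronoi cell. The farther the cell extends in some direction, the higher the hull must lie in that direction, and the two effects cancel exactly. No reduction or comparison step is needed, and the faces of the polytope play no role.

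The tools are classical. The spheres in Lemma \ref{empty} are the empty spheres of Delaunay \cite{D}. Their connection with hyperbolic convex hulls is well known, and is used in \cite{AO,BGT} to compute expected volumes of random hulls. Integration along vertical lines is the usual way to find the volume of an ideal simplex; see \cite{M}.

We now fix notation. Put $d=n-1$ and identify $\HH^n$ with the upper half-space
$$
\{(x,t):x\in\RR^d,\ t>0\},\qquad ds^2=\frac{|dx|^2+dt^2}{t^2},
$$
where $|\cdot|$ is the Euclidean norm. The proof of Theorem \ref{linear} uses only two facts about this model (see \cite{CFKP}). The volume element is $t^{-d-1}\,dx\,dt$. For $c\in\RR^d$ and $\rho>0$, the region $\{|x-c|^2+t^2\geq\rho^2\}$ outside a hemisphere is a hyperbolic half-space, and is therefore convex.

\section{The volume above each Voronoi cell is bounded}
Let $P$ be the hyperbolic convex hull of $(x_1,t_1),\dots,(x_N,t_N)\in\HH^n$. Define
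$$
V_i=\{c\in\RR^d:\ |x_i-c|\leq|x_j-c|\ \text{ for all } j\},
\qquad
P_i=\{(x,t)\in P:\ x\in V_i\}.
$$
The Voronoi cell $V_i$ is a closed convex subset of $\RR^d$ with $x_i$ in its interior, whether or not the $x_j$ are distinct. The cells cover $\RR^d$, so the sets $P_i$ cover $P$. We first note that each point of a cell provides a hemisphere lying below $P$, and then use this to bound the volume of $P_i$.

\begin{lemma}\label{empty}
If $c\in V_i$, then every $(x,t)\in P$ satisfies
$$
|x-c|^2+t^2\geq|x_i-c|^2.
$$
\end{lemma}
\textbf{Proof:} The inequality defines a hyperbolic half-space (or all of $\HH^n$, if $c=x_i$). By the definition of $V_i$, this convex set contains every $(x_j,t_j)$. Hence it contains $P$. \qed

\begin{lemma}\label{cell}
For every $i$ we have $\Vol(P_i)\leq 2\kappa_d/d$.
\end{lemma}
\textbf{Proof:} Translate horizontally so that $x_i=0$. In polar coordinates $x=r\theta$,
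$$
\Vol(P_i)=\int_{S^{d-1}}I(\theta)\,d\theta,
\qquad
I(\theta)=\iint_{\{r>0,\ (r\theta,t)\in P_i\}}\frac{r^{d-1}}{t^{d+1}}\,dt\,dr,
$$
where $d\theta$ has total mass $d\kappa_d$ (it is counting measure if $d=1$).

Fix $\theta$ and let $R=\sup\{s:s\theta\in V_i\}\in(0,\infty]$. Suppose that $(r\theta,t)\in P_i$ with $r>0$, so that $r\leq R$. Lemma \ref{empty} with $c=s\theta$ gives
$$
t^2\geq s^2-(s-r)^2=r(2s-r)\qquad\text{whenever } s\theta\in V_i.
$$
If $R=\infty$, letting $s\to\infty$ shows that there is no such point, and $I(\theta)=0$. If $R<\infty$, taking $s=R$ gives $t^2\geq rR$, and so
$$
I(\theta)\leq\int_0^R r^{d-1}\int_{\sqrt{rR}}^\infty\frac{dt}{t^{d+1}}\,dr
=\frac{1}{d\,R^{d/2}}\int_0^R r^{d/2-1}\,dr=\frac{2}{d^2}.
$$
Integrating over $\theta$ finishes the proof. \qed

Summing over $i$ gives $\Vol(P)\leq(2\kappa_d/d)N$, which is Theorem \ref{linear}. We add two remarks on its scope.

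\begin{remark}\label{ideal}
Any constant for which Theorem \ref{linear} holds also works for polytopes with ideal vertices. Indeed, in the Klein model hyperbolic and Euclidean convex hulls agree, and the interior of such a polytope is exhausted by an increasing sequence of smaller homothetic copies, whose vertices lie in $\HH^n$.
\end{remark}

\begin{remark}
The constant $C_n$ is optimal up to a factor $O(n\log n)$. By a theorem of Rogers \cite{R}, for $d\geq3$ there is a periodic set $X\subset\RR^d$ which meets every closed unit ball and has $(\vartheta+o(1))L^d$ points of norm at most $L$ as $L\to\infty$, where $\vartheta\leq d\log d+d\log\log d+5d$. Let $Q$ be the ideal polytope whose vertices are $\infty$ and the points of $X$ of norm at most $L+2$.

Then $Q$ contains every $(x,t)$ with $|x|\leq L$ and $t>1$. Otherwise some hemisphere, necessarily of radius greater than $1$, would have $(x,t)$ strictly inside it and all the vertices strictly outside. Its base would contain a closed unit ball containing $x$, and hence a vertex of $Q$, a contradiction. Thus $\Vol(Q)\geq\kappa_dL^d/d$. Letting $L\to\infty$ and using Remark \ref{ideal}, we see that no constant smaller than $C_n/(2\vartheta)$ is possible.
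\end{remark}

\section{The convex hull of a neighborhood of a set}
Theorem \ref{nbhd} follows from Theorem \ref{linear} by the packing argument of \cite{BE}. The first step is to pass from points to balls.

\begin{lemma}\label{balls}
For $\rho>0$ there is $m=m(n,\rho)$ such that the convex hull of any $N$ balls of radius $\rho$ in $\HH^n$ has volume at most $C_nmN$.
\end{lemma}
\textbf{Proof:} In the Klein model, a closed ball of radius $\rho$ is a compact subset of the open unit ball. It is covered by finitely many Euclidean cubes contained in the open unit ball, so it lies in the convex hull of finitely many points of $\HH^n$, say $m$. All balls of radius $\rho$ are congruent, so the same $m$ serves for each. Apply Theorem \ref{linear} to the resulting $mN$ points. \qed

\noindent\textbf{Proof of Theorem \ref{nbhd}:} We may assume that $A$ is nonempty and $\Vol(A_\epsilon)<\infty$. Let $v$ be the volume of a ball of radius $\epsilon/2$. If $a_1,\dots,a_N\in A$ have mutual distances at least $\epsilon$, the open balls of radius $\epsilon/2$ around them are disjoint subsets of $A_\epsilon$, so $N\leq\Vol(A_\epsilon)/v$. Choose such a family with $N$ maximal. Every point of $A$ is then within $\epsilon$ of some $a_i$, so the balls of radius $2\epsilon$ around the $a_i$ cover $A_\epsilon$. By Lemma \ref{balls},
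$$
\Vol(\Conv(A_\epsilon))\leq C_n\,m(n,2\epsilon)\,N\leq\frac{C_n\,m(n,2\epsilon)}{v}\,\Vol(A_\epsilon).
$$
\qed

\end{document}
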